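\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline\partial}
\newcommand{\CM}{\mathcal M}
\newcommand{\CS}{\mathcal S}
\newcommand{\Glue}{\operatorname{Glue}}

\begin{document}

\title[Gluing without rescaling]
{Nodal Floer trajectories, holomorphic caps and gluing without rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oh and Zhu studied Floer trajectories whose long neck carries a small Morse
function and collapses to a node. For immersed nodes they proved that the
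magnified neck converges to a model determined by the one-jets at the node,
and that the nodal trajectories have a collar in the parameterized moduli
space. Their proof rescales the target and glues in the model.

We give short proofs of both statements. For the collar we cut the cylinder
along its middle circle and close up the halves with two explicit holomorphic
discs. This turns the Floer equation into a small perturbation of the nodal
equation on a fixed Banach space, and one Lipschitz estimate yields both
gluing and its surjectivity. The one-jet convergence follows from the Fourier
expansion of the angular derivative. Neither argument needs the node to be
immersed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The comparison of Morse and Floer homology by Piunikhin, Salamon and Schwarz
\cite{PSS} uses a cobordism in which the objects change type. Two discs
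joined by a gradient segment come to meet at a node, and the node then opens
into the neck of a Floer cylinder. Oh and Zhu \cite{OZ} analyzed the second
transition in the presence of a small Morse function on the neck. Their main
theorem has two parts: a convergence statement at the level of one-jets
\cite[Theorem 1.1]{OZ}, and the construction of a collar
\cite[Theorems 10.19 and 12.11]{OZ}. The purpose of this paper is to prove
both directly.

\subsection{Adiabatic degeneration and one-jet convergence}

Let $(M,\omega)$ be a compact symplectic manifold of dimension $2n$, with a
compatible almost complex structure $J_0$ and a Morse function $f$. Put
$S^1=\R/2\pi\Z$ and $Z=\R\times S^1$, with coordinates $(\tau,t)$. Let
$(K_\pm,J_\pm)$ be two pairs consisting of a Hamiltonian and a compatible
almost complex structure, depending on $(\tau,t)$, which equal $(0,J_0)$ for
$\pm\tau\le0$ and are independent of $\tau$ for $\pm\tau$ large. Fix
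nondegenerate periodic orbits $\gamma_\pm$ of the limiting Hamiltonians.

Let $R=R(\e)$ be any smooth function with
\[
R\to\infty,\qquad \e R\to0\qquad\text{as }\e\to0,
\]
and put $r=e^{-R}$. The choice in \cite[Theorem 12.11]{OZ}, where the circle
has length one, corresponds to $r=\e$. Let $\rho_\e(\tau)\in[0,1]$ be smooth
in $(\e,\tau)$, equal to $1$ for $|\tau|\le R-2\pi$ and to $0$ for
$|\tau|\ge R$, with $|\rho_\e'|\le2$. For $\pm\tau\ge0$ set
\[
K_\e(\tau,t)=K_\pm(\tau\mp R,t)+\e\rho_\e(\tau)f,\qquad
J_\e(\tau,t)=J_\pm(\tau\mp R,t).
\]
We denote by $\CM_\e$ the space of finite energy solutions $u:Z\to M$ of
\begin{equation}\label{eq:floer}
\del_\tau u+J_\e\bigl(\del_tu-X_{K_\e}(u)\bigr)=0
\end{equation}
with limits $\gamma_\pm$. Our sign convention is $\nabla f=-J_0X_f$.

The coordinates
\[
x=re^{\tau+it},\qquad y=re^{-\tau-it}
\]
identify the halves $Z_\pm=\{\pm\tau\ge0\}$ with the regions $|x|\ge r$ and
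$|y|\ge r$ in two copies $\Sigma_+$ and $\Sigma_-$ of $\C$. In these
coordinates the translated data $(K_\pm,J_\pm)$ do not depend on $\e$, and
they equal $(0,J_0)$ on the unit discs. A \emph{nodal Floer trajectory} is a
pair of finite energy solutions $u_\pm:\Sigma_\pm\to M$ for these data, with
limits $\gamma_\pm$, such that $u_-(0)=u_+(0)=:p$.

Fix such a pair. Choose a chart at $p$ with values in $\C^n$ in which $p=0$
and $J_0(0)=i$, for example a Darboux chart, and a metric on $M$ that is
Euclidean in this chart near $p$. For a solution $u$ of \eqref{eq:floer} put
\[
d(u)=\max_\pm\ \sup_{Z_\pm}\ \operatorname{dist}(u,u_\pm).
\]
Solutions $u_\nu$ with parameters $\e_\nu\to0$ \emph{converge in level $0$}
to $(u_-,u_+)$ if $d(u_\nu)\to0$. This is the convergence of
\cite[\S12.1]{OZ}: the maps converge uniformly away from the node, and the
diameter of the image of the neck tends to zero. The \emph{local model} is
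\[
u_0(\tau,t)=Ae^{\tau+it}+Be^{-\tau-it},\qquad
A=\del_xu_+(0),\quad B=\del_yu_-(0).
\]
The node is \emph{immersed} if $A\ne0$ and $B\ne0$.

\begin{thm}\label{thm:neck}
Let $(u_-,u_+)$ be any nodal Floer trajectory. For each $k\ge0$ there are
$C_k,T_k,\delta_k>0$ with the following property. Let $u$ solve
\eqref{eq:floer}, with $d(u)+\e R\le\delta_k$. Let $\chi$ be the solution of
$\chi'=-\e\nabla f(\chi)$ for which $\chi(0)$ is the mean of the loop
$u(0,\cdot)$. Then for $|\tau|\le R-T_k$,
\begin{equation}\label{eq:neck}
\Bigl|\nabla^k\Bigl(\frac{u-\chi}{r}-u_0\Bigr)\Bigr|
\le C_k\,e^{|\tau|}\,\theta(\tau),\qquad
\theta(\tau):=e^{-(R-|\tau|)/2}+d(u)^{1/3}+\e R .
\end{equation}
\end{thm}

Give $\C^n$ a metric equal to $|dq|^2/|q|^2$ outside a ball, and denote the
resulting distances between maps by $|\cdot|_{\rm cyl}$. For an immersed node
this removes the factor $e^{|\tau|}$, and we obtain \cite[Theorem 1.1]{OZ}.

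\begin{cor}\label{cor:controlled}
Suppose that the node is immersed and that $u_\nu$ converges to $(u_-,u_+)$
in level $0$. Put $\tilde u_\nu=(u_\nu-\chi_\nu)/r_\nu$. There is a sequence
$L_\nu\to\infty$ such that, for each $k$ and all large $\nu$,
\begin{equation}\label{eq:controlled}
|\nabla^k(\tilde u_\nu-u_0)|_{\rm cyl}\le C_ke^{-L_\nu}
\le C_ke^{-|\tau\pm L_\nu|/2}
\qquad\text{on }[-L_\nu,L_\nu]\times S^1 .
\end{equation}
If $\e=O(r)$, in particular if $r=\e$, the same holds for
\begin{equation}\label{eq:straight}
\tilde u_\nu=\lambda_\nu^{-1}
\Bigl(\frac{u_\nu}{\e_\nu}+\tau\nabla f(p)-v_\nu\Bigr),
\qquad \lambda_\nu=\frac{r_\nu}{\e_\nu},\quad
v_\nu=\frac{\chi_\nu(0)}{\e_\nu}.
\end{equation}
\end{cor}

Formulas \eqref{eq:controlled} and \eqref{eq:straight} are the
$\{\e_\nu\}$-controlled convergence of
\cite[Definition 12.9, Theorem 13.2(2)]{OZ}, with the neck parameterized by
the original coordinates. No subsequence is needed. On much longer necks the
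gradient line $\chi$ cannot be replaced by a straight line; see
Remark \ref{rem:range}.

\subsection{The collar of nodal Floer trajectories}

We call a smooth or nodal trajectory \emph{rigid} if its linearized operator
is invertible, that is, if it is regular of index zero
(see Definition \ref{def:rigid}). This is the case in which \cite{OZ}
constructs the collar.

\begin{thm}\label{thm:collar}
Let $(u_-,u_+)$ be a rigid nodal Floer trajectory. There are
$\e_0,d_0,C>0$ such that for $0<\e<\e_0$ there is exactly one
$u_\e\in\CM_\e$ with $d(u_\e)<d_0$. It is rigid, depends smoothly on $\e$,
and satisfies
\[
d(u_\e)\le C(r^{1/4}+\e R).
\]
Consequently, if $\CM_0$ is a finite set of rigid nodal trajectories, then
for small $\e_0$ these families define a map
\[
\Glue:[0,\e_0)\times\CM_0\longrightarrow
\CM_0\sqcup\bigsqcup_{0<\e<\e_0}\CM_\e
\]
which is a homeomorphism onto an open neighborhood of $\CM_0$ for level $0$
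convergence, and a proper smooth embedding over $(0,\e_0)$. This neighborhood
is thus a one-manifold with boundary $\CM_0$ and collar coordinate $\e$.
\end{thm}

The boundary points in \cite{OZ} are triples $(u_-,u_+,u_0)$. The normalized
model $u_0$ is determined by $(u_-,u_+)$, so the boundary is the same. Oh and
Zhu suggested that there might be a proof without rescaling, but expected
that it would still require immersed nodes \cite[Remark 1.3]{OZ}.
Theorem \ref{thm:collar} has no such hypothesis, and $p$ may be a critical
point of $f$.

\subsection{Related works and organization of the paper}

The proof in \cite{OZ} develops a Fredholm theory for local models, glues
three pieces in a family of stretched targets, and obtains convergence and
surjectivity from a compactness argument with Hofer's energies. The sequel
\cite{OZ2} treats $\e R\to\ell>0$. It also assumes immersed joints, and its
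constants degenerate as $\ell\to0$. Without the Morse term one can use the
usual gluing at a node \cite[Chapter 10]{MS}, \cite{Sik},
\cite[Appendix B]{P}. That method requires a preglued map, norms adapted to
the glued surface, a uniformly bounded right inverse, and a separate estimate
along the neck for surjectivity. Our proof of Theorem \ref{thm:collar} has
none of these steps. The contraction uses only the inverse of the linearized
operator of the nodal trajectory, and surjectivity is its uniqueness
statement. In particular Theorem \ref{thm:neck} is not used.

Several ingredients come from earlier work. Gluing through a coupled system
on the separate pieces appears in \cite[Chapter 7]{DK} and \cite{HT}.
McDuff and Salamon \cite[Chapter 10]{MS} build their approximate right
inverse by cutting a one-form along the middle circle and recombining vector
fields by a formula like \eqref{eq:sharp}; see also \cite[\S3]{Sik}, which
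uses the same cut-off scale as we do. Here the formula is applied to the maps
themselves and is inverted exactly. The splitting into positive and negative
modes that inverts it also underlies the Hardy space approach
\cite{RRS,Sim}. Conjugating an almost complex structure by a flow is a device
of Floer \cite{F}.

The model $u_0$ is due to \cite{OZ}. Outside that paper, the results closest
to Theorem \ref{thm:neck} are Yin's first order expansion of harmonic maps on
necks \cite{Y}, and the work of Ekholm and Shende \cite{ES}, who follow the
first Fourier coefficient of an approximately holomorphic map across a neck.
The change of frame in Section \ref{sec:jet} is familiar from the similarity
principle \cite{FHS}.

Section \ref{sec:setup} fixes the set-up and lists the standard facts that we
use. No result of \cite{OZ} is assumed. Part 1 describes two changes of
variables. Part 2 proves the statements above. Part 3 records the consequence
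for the PSS cobordism.

\section{Set-up of the Floer equation}\label{sec:setup}

Throughout, $\e$ is small and $C$ denotes constants independent of $\e$ and
of the maps being estimated. We write $V=\nabla f$. On $|\tau|\le R-2\pi$,
equation \eqref{eq:floer} reads
\begin{equation}\label{eq:onneck}
\del_\tau u+J_0(u)\del_tu+\e V(u)=0 .
\end{equation}

\subsection{Standard estimates}

We use the following facts about maps from surfaces; see
\cite[Appendix B]{MS} for the first three and \cite{Sal} for the last.
\begin{enumerate}
\item[(a)] (Morrey) On a disc of radius $s$, the oscillation of $v$ is at
most $Cs^{1/2}\|dv\|_{L^4}$.
\item[(b)] (Calder\'on--Zygmund) $\|dv\|_{L^4}\le C\|\delbar v\|_{L^4}$ for
compactly supported $v:\C\to\C^n$.
\item[(c)] A $W^{1,4}_{\rm loc}$ solution of
$\del_\tau u+J(\tau,t,u)\del_tu=W(\tau,t,u)$, with $J^2=-1$ and $J,W$ smooth,
is smooth. Its interior $C^k$ norms are bounded in terms of its $W^{1,4}$
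norm and bounds on the derivatives of $J$ and $W$.
\item[(d)] A Floer trajectory that converges uniformly to a nondegenerate
orbit does so exponentially, with all derivatives.
\end{enumerate}

\begin{lem}\label{lem:interior}
There is $\delta_*>0$ such that, if $u$ solves \eqref{eq:onneck} on
$[-1,1]\times S^1$ with $|u|\le\delta$ in the chart and
$\e\le\delta\le\delta_*$, then $|\nabla^ku|\le C_k\delta$ on
$\{0\}\times S^1$ for every $k$.
\end{lem}

\begin{proof}
The map $U=u/\delta$ satisfies $|U|\le1$ and
$\del_\tau U+J_0(\delta U)\del_tU=-(\e/\delta)V(\delta U)$, an equation whose
coefficients are uniformly bounded in $C^\infty$. For a cut-off function
$\kappa$ on a disc of radius one, (b) gives
$\|d(\kappa U)\|_{L^4}\le C+C\delta\|d(\kappa U)\|_{L^4}$. For small
$\delta_*$ this bounds $U$ locally in $W^{1,4}$. Now apply (c).
\end{proof}

\subsection{Off-shell framework for nodal trajectories}

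Give $\Sigma_\pm$ a conformal metric which is Euclidean on the unit disc and
cylindrical at infinity. The equation for $u_\pm$ has the form
\[
\CS_0(v):=\tfrac12\bigl(dv+J_\pm(v)\circ dv\circ j\bigr)+P_\pm(v)=0,
\]
where $P_\pm$ is a $J_\pm$-antilinear one-form vanishing on the unit disc. We
suppress the dependence of coefficients on the domain variable. Let
\begin{align*}
X&=\{(\xi_-,\xi_+)\in W^{1,4}(u_-^*TM)\oplus W^{1,4}(u_+^*TM)
\mid \xi_-(0)=\xi_+(0)\},\\
Y&=L^4(\Lambda^{0,1}\otimes u_-^*TM)\oplus L^4(\Lambda^{0,1}\otimes u_+^*TM),
\end{align*}
and use the norm $\|\xi\|=\|\xi\|_\infty+\|\xi\|_{W^{1,4}}$ on $X$.

For $\xi\in X$ with $\|\xi\|_\infty$ small, put $v_\pm=\exp_{u_\pm}\xi_\pm$.
For an arbitrary one-form $\alpha$ with values in $v_\pm^*TM$, let
$\Pi_\xi\alpha$ be the $(0,1)$-part, with respect to $J_\pm(u_\pm)$, of its
parallel transport to $u_\pm^*TM$. If $\alpha$ is antilinear for a complex
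structure $J'$, then
$\frac12(\alpha+J\alpha j)=\alpha+\frac12(J-J')\alpha j$. Hence, pointwise,
\begin{equation}\label{eq:inj}
\text{$\Pi_\xi$ is injective on $J'$-antilinear forms if $J'$ is close to
$J_\pm(u_\pm)$.}
\end{equation}
Set $F_0(\xi)=\Pi_\xi\CS_0(v)$. Its derivative $D=dF_0(0):X\to Y$ is the
restriction to $X$ of the sum of the usual linearized operators $D_{u_\pm}$.

\begin{defn}\label{def:rigid}
The nodal trajectory $(u_-,u_+)$ is \emph{rigid} if $D$ is invertible.
Equivalently, both $D_{u_\pm}$ are onto, and
$(\xi_-,\xi_+)\mapsto\xi_-(0)-\xi_+(0)$ maps
$\ker D_{u_-}\oplus\ker D_{u_+}$ isomorphically onto $T_pM$.
\end{defn}

\part{Geometry: Floer trajectories as capped nodal maps}

\section{Two changes of variables}

\subsection{Absorbing the Morse function}

Let $\phi_s$ be the flow of $-V$. Put $\sigma(\tau)=\e\tau\rho_\e(\tau)$ and
substitute
\[
u(\tau,t)=\phi_{\sigma(\tau)}\bigl(w(\tau,t)\bigr).
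\]
Then $w=u$ for $\tau=0$ and for $|\tau|\ge R$, and
$\operatorname{dist}(u,w)\le C\e R$ everywhere. Since $\phi_s$ preserves $V$,
equation \eqref{eq:floer} on $|\tau|\le R$ becomes
\[
\del_\tau w+(\phi_{\sigma}^*J_0)(w)\,\del_tw-\e\tau\rho_\e'(\tau)V(w)=0 .
\]
The last term is $O(\e R)$ and is supported in the fixed annuli
$e^{-2\pi}\le|x|\le1$ and $e^{-2\pi}\le|y|\le1$. We have proved the following.

\begin{lem}\label{lem:gauge}
Equation \eqref{eq:floer} for $u$ is equivalent to an equation
\[
\CS_\e(w):=\tfrac12\bigl(dw+I_\e(w)\circ dw\circ j\bigr)+P_\e(w)=0
\]
on $Z$, where $I_\e$ is an almost complex structure and $P_\e$ is
$I_\e$-antilinear. On $Z_\pm\subset\Sigma_\pm$, the differences $I_\e-J_\pm$
and $P_\e-P_\pm$ vanish outside the unit disc and are uniformly $O(\e R)$,
together with their first derivatives along $M$. Moreover $P_\e=0$ inside the
disc of radius $e^{-2\pi}$.
\end{lem}

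\subsection{Cutting and capping}

Let $O_\pm\subset\Delta_\pm\subset\Sigma_\pm$ be the discs about $0$ of radii
$r$ and $2\sqrt r$, and put $\Delta=\Delta_-\sqcup\Delta_+$. We call $O_\pm$
the \emph{caps}; thus $\Sigma_\pm=O_\pm\cup Z_\pm$. The relation $xy=r^2$
defines holomorphic maps $\iota:Z_\pm\to O_\mp$ with $|\iota'|\le1$. Choose
$\beta:\Sigma_\pm\to[0,1]$ supported in the interior of $\Delta_\pm$, equal
to $1$ on the disc of radius $\sqrt r$, with $|d\beta|\le2/\sqrt r$.

Let $v=(v_-,v_+)\in W^{1,4}(\Delta,\C^n)$ satisfy $v_-(0)=v_+(0)=:c$. Define
\begin{equation}\label{eq:sharp}
v^\#=v_\pm+\beta\cdot(v_\mp\circ\iota-c)\qquad\text{on }Z_\pm\cap\Delta_\pm .
\end{equation}
On the middle circle $\tau=0$ both formulas give $v_+(x)+v_-(y)-c$. So $v^\#$
is a $W^{1,4}$ map on the subcylinder $Z\cap\Delta$. It is linear in $v$ and
agrees with $v$ near $\del\Delta$.

\begin{lem}\label{lem:cap}
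\begin{enumerate}
\item With norms taken over $Z\cap\Delta$ on the left and over $\Delta$ on
the right, in the Euclidean metric of $\Delta$,
\begin{gather*}
\|(v\circ\iota-c)\,d\beta\|_{L^4}\le C\sqrt r\,\|dv\|_{L^4},\\
\|dv^\#\|_{L^4}\le C\|dv\|_{L^4},\qquad
\|v^\#\|_\infty\le3\|v\|_\infty .
\end{gather*}
\item Every smooth $w:Z\cap\Delta\to\C^n$ equals $v^\#$ for exactly one pair
$v$ that is holomorphic on the caps. Both $|v|$ on the caps and $|v-w|$ on
$Z\cap\Delta$ are at most $C\|w(0,\cdot)\|_{C^1(S^1)}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The support of $d\beta$ has area $O(r)$, and $\iota$ maps it into the
disc of radius $r^{3/2}$. By Morrey's inequality the first norm is at most
$Cr^{3/4}\cdot r^{-1/2}\cdot r^{1/4}\|dv\|_{L^4}$. Also
\[
\int_{Z_\pm}|d(v_\mp\circ\iota)|^4
=\int_{Z_\pm}|dv_\mp\circ\iota|^4\,|\iota'|^4\le\int_{O_\mp}|dv_\mp|^4,
\]
because the Jacobian of $\iota$ is $|\iota'|^2\le1$. The second inequality
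follows, and the third is clear.

(2) Write $w(0,t)=\sum_{l\in\Z}w_le^{ilt}$. By Cauchy--Schwarz,
$\sum|w_l|\le C\|w(0,\cdot)\|_{C^1}$. Comparing Fourier coefficients on the
middle circle, we are forced to take $c=w_0$ and
\[
v_+(x)=\sum_{l\ge0}w_l\,(x/r)^l,\qquad
v_-(y)=\sum_{l\ge0}w_{-l}\,(y/r)^l\qquad\text{on the caps},
\]
and then $v_\pm=w-\beta\cdot(v_\mp\circ\iota-c)$ on $Z_\pm\cap\Delta_\pm$.
The two definitions of $v_\pm$ agree on $\del O_\pm$. So $v_\pm$ is
continuous and piecewise smooth, hence of class $W^{1,4}$. The bounds follow
from the formulas.
\end{proof}

We apply both operations to maps into $M$ that send $\Delta$, respectively
$Z\cap\Delta$, close to $p$. We use the chart on $\Delta$ and leave the maps
unchanged elsewhere. ``Holomorphic'' and $\delbar$ always refer to the
constant structure $i$ of the chart.

\part{Analysis: gluing and one-jet convergence}

\section{Smoothing of nodal Floer trajectories}\label{sec:gluing}

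\subsection{The Floer equation as a perturbation of the nodal equation}

Fix a small $\delta_0>0$. For $\xi\in X$ with $\|\xi\|_\infty\le\delta_0$ and
$v_\pm=\exp_{u_\pm}\xi_\pm$, define $F_\e(\xi)\in Y$ by
\begin{equation}\label{eq:F}
F_\e(\xi)=\Pi_\xi\alpha,\qquad
\alpha=\begin{cases}
\delbar v_\pm&\text{on }O_\pm,\\
\CS_\e(v^\#)-\beta\,\iota^*\delbar v_\mp&\text{on }Z_\pm .
\end{cases}
\end{equation}
This makes sense because $v^\#=v$ outside $\Delta$, while on $\Delta$ the
chart identifies all tangent spaces with $\C^n$. On $\Delta$ we have
$v_\pm=u_\pm+\xi_\pm$ and $\Pi_\xi=\Pi_0$.

\begin{lem}\label{lem:zeros}
$F_\e(\xi)=0$ if and only if $v$ is holomorphic on the caps and
$\CS_\e(v^\#)=0$.
\end{lem}

\begin{proof}
Suppose $F_\e(\xi)=0$. By \eqref{eq:inj} with $J'=i$, we get $\delbar v=0$ on
both caps. Therefore $\alpha=\CS_\e(v^\#)$ on $Z_\pm$, and this vanishes by
\eqref{eq:inj} with $J'=I_\e(v^\#)$. The converse is clear.
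\end{proof}

\subsection{The Lipschitz estimate}

Put $N_\e=F_\e-D$ and $\mu=r^{1/4}+\e R$. In the next statement $\xi'$ is
assumed small only in the supremum norm. This is what will give surjectivity.

\begin{prop}\label{prop:lip}
We have $\|N_\e(0)\|_{L^4}\le C\mu$. For $\xi,\xi'\in X$ with
$\|\xi\|\le\delta_0$ and $\|\xi'\|_\infty\le\delta_0$,
\begin{equation}\label{eq:lip}
\|N_\e(\xi')-N_\e(\xi)\|_{L^4}
\le C\bigl(\mu+\|\xi\|+\|\xi'\|_\infty\bigr)\|\xi'-\xi\| .
\end{equation}
\end{prop}

\begin{proof}
Write $N_\e=(F_0-D)+(F_\e-F_0)$. Each term is affine in the first
derivatives of $\xi$, and each is estimated by the identity
\begin{equation}\label{eq:product}
a(\xi')\nabla\xi'-a(\xi)\nabla\xi
=a(\xi')\nabla(\xi'-\xi)+\bigl(a(\xi')-a(\xi)\bigr)\nabla\xi .
\end{equation}

\emph{The term $F_0-D$.} Pointwise, $F_0(\xi)=a_1(\xi)\nabla\xi+a_0(\xi)$,
with $a_0(0)=0$. The $\xi$-derivatives of $a_0,a_1$ are bounded uniformly on
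$\Sigma_\pm$, since $M$ is compact, $du_\pm$ is bounded and the data are
cylindrical at infinity. Thus
\[
(F_0-D)(\xi)=\bigl(a_1(\xi)-a_1(0)\bigr)\nabla\xi
+\bigl(a_0(\xi)-da_0(0)\xi\bigr).
\]
This vanishes at $0$. By \eqref{eq:product}, its values at $\xi'$ and $\xi$
differ pointwise by at most
\[
C|\xi'|\,|\nabla(\xi'-\xi)|+C\bigl(|\nabla\xi|+|\xi|+|\xi'|\bigr)|\xi'-\xi|,
\]
which gives the bound \eqref{eq:lip}.

\emph{The term $F_\e-F_0$ outside $\Delta$.} It equals
$\Pi_\xi(\CS_\e(v)-\CS_0(v))$. By Lemma \ref{lem:gauge} it has the form
$a_1^\e(\xi)\nabla\xi+a_0^\e(\xi)$, where the coefficients are supported in
the unit discs and are $O(\e R)$ together with their $\xi$-derivatives. So
its value at $0$ is $O(\e R)$, and by \eqref{eq:product} it contributes
$C\e R\|\xi'-\xi\|$.

\emph{The term $F_\e-F_0$ on $\Delta$.} Since $\iota$ is holomorphic,
\[
\delbar v^\#-\beta\,\iota^*\delbar v_\mp
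=\delbar v_\pm+(v_\mp\circ\iota-c)\,\delbar\beta\qquad
\text{on }Z_\pm\cap\Delta_\pm.
\]
As $P_\e$ and $P_\pm$ vanish here, $F_\e-F_0$ is the image under $\Pi_0$ of
\[
\mathbf 1_Z\,(v\circ\iota-c)\,\delbar\beta
+\tfrac12\mathbf 1_Z\,\bigl(I_\e(v^\#)-i\bigr)\,dv^\#\circ j
-\tfrac12\bigl(J_0(v)-i\bigr)\,dv\circ j,
\]
where $\mathbf 1_Z$ is $0$ on the caps and $1$ elsewhere. The first summand
is linear in $v$, with norm at most $C\sqrt r\,\|dv\|_{L^4}$ by
Lemma \ref{lem:cap}(1). The other two have the form $(I(w)-i)\,dw\circ j$,
with $(I,w)=(I_\e,v^\#)$ or $(J_0,v)$. Let $w'$ correspond to $\xi'$. On
$\Delta$ we have $|u_\pm|\le C\sqrt r$ and $\|du_\pm\|_{L^4}\le Cr^{1/4}$.
Hence Lemmas \ref{lem:gauge} and \ref{lem:cap}(1) give
\begin{gather*}
\|I(w')-i\|_\infty\le C(\mu+\|\xi'\|_\infty),\qquad
\|dw\|_{L^4}\le C(\mu+\|\xi\|),\\
\|w'-w\|_\infty+\|d(w'-w)\|_{L^4}\le C\|\xi'-\xi\| .
\end{gather*}
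So the value at $\xi=0$ is $O(\mu)$, and \eqref{eq:product} with $a=I-i$
gives \eqref{eq:lip}.
\end{proof}

\subsection{Gluing and its surjectivity}

\begin{proof}[Proof of Theorem \ref{thm:collar}]
By Proposition \ref{prop:lip} we can fix $\delta\in(0,\delta_0]$ such that,
for small $\e$, the map $G=-D^{-1}N_\e$ satisfies $\|G(0)\|\le C\mu<\delta/2$
and
\begin{equation}\label{eq:contract}
\|G(\xi')-G(\xi)\|\le\tfrac12\|\xi'-\xi\|\qquad
\text{whenever }\|\xi\|\le\delta,\ \|\xi'\|_\infty\le\delta .
\end{equation}
The fixed points of $G$ are the zeros of $F_\e$.

\emph{Existence.} The map $G$ is a contraction of the ball
$\|\xi\|\le\delta$. Its fixed point $\xi_\e$ satisfies $\|\xi_\e\|\le C\mu$.
Let $v$ be the corresponding pair. By Lemmas \ref{lem:zeros} and
\ref{lem:gauge}, $u_\e=\phi_\sigma(v^\#)$ is a $W^{1,4}_{\rm loc}$ solution
of \eqref{eq:floer}. It tends to $\gamma_\pm$ at the ends, so it belongs to
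$\CM_\e$ by (c) and (d). Formula \eqref{eq:sharp} gives $d(u_\e)\le C\mu$.

\emph{Surjectivity.} Let $u\in\CM_\e$ with $d(u)<d_0$, and put
$w=\phi_{-\sigma}(u)$. Lemma \ref{lem:interior} gives
\[
\|w(0,\cdot)\|_{C^1}=\|u(0,\cdot)\|_{C^1}\le C(d_0+r+\e).
\]
By Lemma \ref{lem:cap}(2), $w=(v')^\#$ for a pair
$v'_\pm=\exp_{u_\pm}\xi'_\pm$ which is holomorphic on the caps and satisfies
$\|\xi'\|_\infty\le C(d_0+\mu)$. This is at most $\delta$ when $d_0$ and $\e$
are small. We have $\xi'\in X$ by (d), and $F_\e(\xi')=0$ by
Lemma \ref{lem:zeros}. Now \eqref{eq:contract} with $\xi=\xi_\e$ gives
$\xi'=\xi_\e$. Hence $u=u_\e$.

\emph{Rigidity.} The map $F_\e$ is $C^1$ on the ball $\|\xi\|<\delta$, being
built from bounded affine maps and the usual substitution operators
$W^{1,4}\to L^4$. By \eqref{eq:contract}, its derivative
$dF_\e(\xi_\e)=D(1-dG(\xi_\e))$ is invertible. Let $D_w$ be the linearization
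of $\CS_\e$ at $w=v^\#$; it is conjugate to that of \eqref{eq:floer} at
$u_\e$. For $\zeta\in X$ let $\zeta^\#$ be the induced variation of $w$. Let
$\eta$ be an $I_\e$-antilinear $L^4$ form along $w$, extended by zero to the
caps. Differentiate \eqref{eq:F} at $\xi_\e$, where $\alpha=0$, and apply
\eqref{eq:inj} first on the caps and then on $Z_\pm$. We find
\[
dF_\e(\xi_\e)\zeta=\Pi_{\xi_\e}\eta\quad\Longleftrightarrow\quad
\text{$\zeta$ is holomorphic on the caps and }D_w\zeta^\#=\eta .
\]
So $D_w$ is onto. An element of its kernel is smooth, so by
Lemma \ref{lem:cap}(2) it equals $\zeta^\#$ with $\zeta$ holomorphic on the
caps. The equivalence then gives $\zeta=0$. Thus $u_\e$ is rigid.

\emph{The collar.} Near a fixed $\e>0$, \eqref{eq:floer} is a smooth family
of equations on $Z$ which is constant outside a compact set. The implicit
function theorem gives a smooth branch of solutions through $u_\e$. The
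condition $d<d_0$ is open, so by uniqueness this branch is
$\e'\mapsto u_{\e'}$. Hence the family is a smooth section over $(0,\e_0)$,
and its image is the open set $\{d<d_0\}$. It converges to $(u_-,u_+)$ in
level $0$, and it eventually contains every sequence that does so. Families
belonging to different elements of $\CM_0$ have different limits, so they are
disjoint for small $\e$. This proves the assertions about $\Glue$.
\end{proof}

\begin{rem}
If $D$ is only onto, choose a bounded projection $\pi:X\to\ker D$ and replace
$G$ by $\xi\mapsto(D,\pi)^{-1}(-N_\e(\xi),\kappa)$. Estimate
\eqref{eq:contract} still holds. So for each small $\kappa\in\ker D$ there is
exactly one nearby Floer trajectory whose capped pair satisfies
$\pi(\xi)=\kappa$.
\end{rem}

\section{One-jet convergence on the neck}\label{sec:jet}

We now prove Theorem \ref{thm:neck}. This does not use Section
\ref{sec:gluing} or any transversality, and it involves $u$ only on
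$|\tau|\le R$.

Fix $k$ and put $m=k+1$. In this section $\|\cdot\|$ is the norm of the
Banach algebra $H^m(S^1)$, applied at fixed $\tau$. Write $d=d(u)$ and
\[
b(\tau)=e^{|\tau|-R}=\max(|x|,|y|),\qquad\text{so that}\qquad
\theta=b^{1/2}+d^{1/3}+\e R .
\]
Let $\delta\le\delta_*$ be a small number, to be fixed in the proof of
Lemma \ref{lem:decay}. Choose $T_k\ge2\pi+1$ so that $|u_\pm|\le\delta/2$ on
the discs of radius $e^{1-T_k}$. Put $\delta_k=\min(\delta/2,e^{-3T_k/2})$
and $T=R-T_k$; we may assume $T\ge0$. Then $\e\le\delta$, and $|u|\le\delta$
for $|\tau|\le T+1$. By Lemma \ref{lem:interior}, the derivatives of $u$ of
order at most $m+1$ are bounded by $C\delta$ for $|\tau|\le T$. From now on
$|\tau|\le T$.

\subsection{Decay of the angular derivative}

The matrix $\Phi=\frac12(1-iJ_0)$ satisfies $\Phi J_0=i\Phi$ and $\Phi(0)=1$.
Put
\[
\eta=\Phi(u)\,\del_tu,\qquad g=\del_\tau\eta+i\del_t\eta,\qquad
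q(\tau)=\|\eta(\tau,\cdot)\| .
\]
Then $\|\del_tu\|\le Cq$ and $q\le C\delta$. Differentiating
\eqref{eq:onneck} in $t$ gives
\[
g=\bigl(d\Phi(\del_\tau u)+i\,d\Phi(\del_tu)-\Phi\,dJ_0(\del_tu)
-\e\Phi\,dV\bigr)\,\del_tu,
\]
with coefficients evaluated at $u$. No second derivative of $u$ appears.
Since $\del_\tau u=-J_0\del_tu-\e V$, we obtain
\begin{equation}\label{eq:g}
\|g\|\le C(q+\e)\,q .
\end{equation}

Expand $\eta=\sum_l\eta_l(\tau)e^{ilt}$, and let $\bar u(\tau)$ be the mean
of $u(\tau,\cdot)$. Since $\del_tu$ has mean zero, $\eta_0$ is the mean of
$(\Phi(u)-\Phi(\bar u))\del_tu$. Thus
\begin{equation}\label{eq:zero}
|\eta_0|\le Cq^2 .
\end{equation}
The coefficients satisfy $\eta_l'-l\eta_l=g_l$. Integrate this equation from
$T$ if $l>0$ and from $-T$ if $l<0$. Let $\eta^{(j)}$ denote the sum of the
modes with $|l|\ge j$. For $j=1,2$, Minkowski's inequality gives
\begin{equation}\label{eq:duhamel}
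\|\eta^{(j)}(\tau)\|\le C\delta\,e^{j(|\tau|-T)}
+\int_{-T}^Te^{-j|\tau-s|}\,\|g(s)\|\,ds .
\end{equation}
So far the constants do not depend on $\delta$ or $T_k$.

\begin{lem}\label{lem:decay}
If $\delta$ is small enough, then $q(\tau)\le C\delta\,e^{|\tau|-T}$.
\end{lem}

\begin{proof}
Combine \eqref{eq:g}, \eqref{eq:zero} and \eqref{eq:duhamel} with $j=1$, and
absorb the term $Cq^2\le C\delta q$:
\begin{equation}\label{eq:key}
q(\tau)\le C\delta\,e^{|\tau|-T}
+C\int_{-T}^Te^{-|\tau-s|}\,(q(s)+\e)\,q(s)\,ds .
\end{equation}
Integration over $[-T,T]$ gives $\int q\le C\delta+C\delta\int q$, so
$\int q\le C\delta$. Now let $\Lambda=\max q(\tau)e^{T-|\tau|}$. Since
$|s|-|\tau-s|\le|\tau|$, inequality \eqref{eq:key} gives
\[
\Lambda\le C\delta+C\Lambda\int_{-T}^T(q+\e)\,ds
\le C\delta+C(\delta+\e R)\Lambda .
\]
As $\e R\le\delta$, we conclude that $\Lambda\le C\delta$.
\end{proof}

We fix such a $\delta$ and allow constants to depend on it. Then
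\begin{equation}\label{eq:sharpdecay}
q\le Cb,\qquad |\eta_0|\le Cb^2,\qquad \|g\|\le C(b+\e)\,b .
\end{equation}

\subsection{Convergence to the local model}

\begin{proof}[Proof of Theorem \ref{thm:neck}]
Put $E=u-\chi-Ax-By$. Since $Ax+By=ru_0$ and $b=re^{|\tau|}$, we must show
that $|\nabla^kE|\le Cb\theta$.

\emph{Step 1: the nonconstant modes.} By \eqref{eq:sharpdecay} we have
$\|g\|\le C(b^{3/2}+\e b)$. Also $b(s)\le e^{|\tau-s|}b(\tau)$. So
\eqref{eq:duhamel} with $j=2$ gives
\[
\|\eta^{(2)}\|\le C(b^{3/2}+\e b)\le Cb\theta .
\]
For $l=\pm1$ we integrate $\eta_l'-l\eta_l=g_l$ from $0$ instead. For $s$
between $0$ and $\tau$ we have $e^{|\tau-s|}b(s)=b(\tau)$, so
\[
|\eta_{\pm1}(\tau)-e^{\pm\tau}\eta_{\pm1}(0)|
\le Cb(\tau)\int_0^{|\tau|}(b(s)+\e)\,ds\le Cb\theta .
\]
Define $A',B'\in\C^n$ by $\eta_1(0)=irA'$ and $\eta_{-1}(0)=-irB'$. We have
shown that $\|\eta-\del_t(A'x+B'y)\|\le Cb\theta$.

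Next, $\|u\|\le C(|\bar u|+q)\le C(d+b)$, and therefore
$\|\eta-\del_tu\|\le C\|u\|\,q\le Cb\theta$. Integrating in $t$, we obtain
\begin{equation}\label{eq:osc}
\|u-\bar u-A'x-B'y\|\le Cb\theta .
\end{equation}

\emph{Step 2: the one-jets.} Let $0\le\tau\le T$, so that $x=be^{it}$. By
\eqref{eq:osc}, the coefficient of $e^{it}$ in $u(\tau,\cdot)$ is
$A'b+O(b\theta)$. On the other hand $du_+(0)$ is complex linear, so
$u=u_+(x)+O(d)=Ax+O(b^2+d)$. Hence
\[
|A'-A|\le C\bigl(\theta(\tau)+d/b(\tau)\bigr).
\]
By the choice of $\delta_k$ there is $\tau\in[0,T]$ with
$b(\tau)=\max(r,d^{2/3})$. This gives $|A'-A|\le C\theta(0)$, and likewise
$|B'-B|\le C\theta(0)$. Since $\theta$ is smallest at $0$, \eqref{eq:osc}
holds with $A,B$ in place of $A',B'$.

\emph{Step 3: the mean.} Averaging \eqref{eq:onneck} over $S^1$ shows that
$-\bar u'-\e V(\bar u)$ is the mean of
\[
\bigl(J_0(u)-J_0(\bar u)\bigr)\del_tu+\e\bigl(V(u)-V(\bar u)\bigr),
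\]
which is $O(b^2+\e b)$. We have $\chi(0)=\bar u(0)$ and
$|\chi|\le C(d+r+\e R)$, so $\chi$ stays in the chart, after decreasing
$\delta_k$ if necessary. Gronwall's inequality gives
\[
|\bar u-\chi|\le Ce^{C\e R}\int_0^{|\tau|}(b^2+\e b)\,ds\le Cb\theta .
\]
Together with Step 2 this proves $\|E\|\le Cb\theta$.

\emph{Step 4: derivatives in $\tau$.} By \eqref{eq:onneck},
\begin{equation}\label{eq:E}
\del_\tau E=-i\del_tE+\bigl(i-J_0(u)\bigr)\del_t(u-\chi)
-\e\bigl(V(u)-V(\chi)\bigr).
\end{equation}
Suppose that $j<k$ and that $\del_\tau^lE=O(b\theta)$ in $H^{m-l}(S^1)$ for
all $l\le j$. In the same norms $\del_\tau^l(u-\chi)=O(b)$ and
$\del_\tau^lu=O(\theta)$. Hence $\del_\tau^l(V(u)-V(\chi))=O(b)$ and
$\del_\tau^l(i-J_0(u))=O(\theta)$. Differentiate \eqref{eq:E} $j$ times and
estimate in the algebra $H^{m-j-1}(S^1)$. This gives the same bound for
$l=j+1$. By induction it holds for all $l\le k$. Thus every derivative of $E$
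of order $k$ is $O(b\theta)$ in $H^1(S^1)\subset C^0(S^1)$.
\end{proof}

\subsection{Controlled convergence}

\begin{proof}[Proof of Corollary \ref{cor:controlled}]
We drop the index $\nu$. Since $A$ and $B$ are nonzero, $1+|u_0|$ is
comparable to $e^{|\tau|}$. All derivatives of $u_0$ are $O(e^{|\tau|})$, and
dilations are isometries of the cylindrical end of $\C^n$. So wherever
$\theta$ is small, the estimates \eqref{eq:neck} of orders up to $k$ give
\begin{equation}\label{eq:cyl}
|\nabla^k(\tilde u-u_0)|_{\rm cyl}\le C_k\,\theta(\tau).
\end{equation}
The map \eqref{eq:straight} differs from $(u-\chi)/r$ by
$(\chi(\tau)-\chi(0)+\e\tau V(p))/r$. This difference vanishes at $0$ and has
derivative $(\e/r)(V(p)-V(\chi))$. If $\e=O(r)$, it and all its derivatives
are therefore $O((1+|\tau|)(d+r+\e R))=O(e^{|\tau|}\theta)$. So
\eqref{eq:cyl} also holds for \eqref{eq:straight}.

Define $L$ by $e^{-L}=r^{1/4}+d^{1/3}+\e R$. Then $L\to\infty$ and
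$L\le R/4$. For $|\tau|\le L$ we have $b^{1/2}\le r^{1/4}$, and so
$\theta\le e^{-L}$. This proves \eqref{eq:controlled}.
\end{proof}

\begin{rem}\label{rem:range}
(1) Suppose that $r=\e$ and that the nodal trajectory is rigid and immersed,
as in the gluing theorem of \cite{OZ}. Theorem \ref{thm:collar} gives
$d\le C\e^{1/4}$. Hence the right side of \eqref{eq:cyl} is at most
$C_ke^{-(R-|\tau|)/12}$. Exponential control then holds on
$[-L_\nu,L_\nu]\times S^1$ for \emph{every} sequence with
$R_\nu-L_\nu\to\infty$.

(2) The second derivative of $\chi/r$ is $\e^2r^{-1}(dV\cdot V)(\chi)$. If
$r=o(\e^2)$ and $(dV\cdot V)(p)\neq0$, it is unbounded, and so the maps
\eqref{eq:straight} do not converge in $C^2$. This is why the statement for
general $R$ uses the gradient line itself.
\end{rem}

\part{Application: the PSS cobordism}

\section{The bi-collar at the nodal trajectories}

For $\ell>0$ let $\CM_{-\ell}$ be the space of disc-flow-disc configurations,
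that is, pairs of solutions $u_\pm:\Sigma_\pm\to M$ with limits $\gamma_\pm$
and $\phi_\ell(u_-(0))=u_+(0)$.

\begin{cor}
Let $\CM_0$ be a finite set of rigid nodal Floer trajectories. For small
$\e_0$, it has a neighborhood in $\bigsqcup_{|\lambda|<\e_0}\CM_\lambda$
which is homeomorphic to $(-\e_0,\e_0)\times\CM_0$, compatibly with the
parameter $\lambda$ and smoothly for $\lambda\ne0$.
\end{cor}

\begin{proof}
The half $\lambda\ge0$ is Theorem \ref{thm:collar}. By Definition
\ref{def:rigid}, near a point of $\CM_0$ the pairs of solutions $(u_-,u_+)$
form a manifold of dimension $2n$, and the equation
$\phi_\ell(u_-(0))=u_+(0)$ has invertible derivative on it at $\ell=0$. The
finite-dimensional implicit function theorem gives the other half, as in
\cite[\S9]{OZ}.
\end{proof}

This is the step at which the cobordism of \cite{PSS} passes through the
nodal trajectories. Its other ingredients, namely generic transversality,
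Gromov--Floer compactness and orientations, are not the subject of this
paper, and we refer to \cite{PSS} and \cite[Part 3]{OZ} for the deduction of
the isomorphism. The genericity of immersed nodes \cite[Theorem 1.4]{OZ} is
not needed for the bi-collar.

\end{document}
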